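\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\II}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ball}{B^{\bs}_{p,q}(A)}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\cb}{\check{\beta}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\medskip\noindent\underline{\bf #1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

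\begin{document}

\title{\bf Exact Minimax Rates and Simultaneous Adaptation in Anisotropic Functional Deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a periodic function of $d$ variables from its convolution observed in white noise,
when the function lies in a Besov ball $B^{\bs}_{p,q}$ of mixed smoothness. The minimax risk in this problem has
been known up to logarithmic factors, under restrictions on the smoothness. We determine it up to constants,
for every $L^\pi$-loss with $1\le\pi\le\infty$, all $1\le p,q\le\infty$ and all positive smoothness vectors $\bs$.
In particular, we find exactly when uniformly consistent estimation is possible.
One estimator, which depends neither on the ball nor on $\pi$, attains all of these rates.

For the $L^2$-loss, the result closes the gap between the bounds of Benhaddou, Pensky and Picard (2013), neither
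of which is sharp in general. Other losses reveal two effects that are absent in dimension one. For low smoothness
the rate contains powers of $\ln\ln(1/\eps)$, where $\eps$ is the noise level, and on the boundary between the dense and the
sparse zones two different least favorable configurations compete.

\vspace{2mm}
{\bf AMS Subject Classification}: Primary: 62G05, Secondary: 62G20, 62C20, 42C40
\end{abstract}

\section{Introduction.}

Let $f(\bu,t)$, $\bu\in[0,1]^r$, $t\in[0,1]$, be an unknown real periodic function of $d=r+1$ variables, and suppose that one observes
\begin{equation}\label{model}
y=\cG f+\eps z,\qquad (\cG f)(\bu,t)=\int_0^1 g(\bu,t-x)f(\bu,x)\,dx .
\end{equation}
Here $z$ is Gaussian white noise on $U=[0,1]^d$ and $\eps\to0$. The real kernel $g$ is known, and its Fourier coefficients in $t$ satisfy
\begin{equation}\label{kernel}
|g_m(\bu)|\asymp(1+|m|)^{-\nu_1},\qquad \nu_1\ge 0,
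\end{equation}
uniformly in $m$ and $\bu$. As usual, $\asymp$ means that the ratio of the two sides lies between two positive constants.

Functional deconvolution goes back to Pensky and Sapatinas (2009). Model \eqref{model} was proposed by Benhaddou, Pensky
and Picard (2013), referred to below as BPP, to describe seismic traces recorded along a family of profiles.
They assumed that $f$ lies in a Besov ball of mixed smoothness with $\min_i s_i\ge\max(1/p,1/2)$. They showed that the
minimax mean squared error is at least of order $\eps^{2D}$, and that hard thresholding of hyperbolic wavelet coefficients achieves
$\eps^{2D}[\ln(1/\eps)]^{D+D_1}$. The exponent $D$ does not depend on the dimension, and $D_1\ge0$ counts ties among the parameters.
Benhaddou (2017) and Benhaddou and Liu (2018) extended these bounds to $L^\pi$-losses with $\pi<\infty$, the latter under
long-memory noise, and Wishart (2019) obtained upper bounds in a related multivariate model. A logarithmic gap remains in all of these papers.

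Sharper results are available in special cases. In dimension one, the theory of dense, critical and sparse zones is classical
(Donoho, Johnstone, Kerkyacharian and Picard (1996)). Johnstone and Paul (2014) attained the exact $L^2$-rates adaptively
in one-dimensional inverse problems, and Lacour, Massart and Rivoirard (2025) studied $\ell_\pi$-losses over Besov bodies.
For univariate H\"older balls, Schmidt-Hieber (2015) constructed an estimator that is optimal for all $L^\pi$-losses at once.
For direct observations of a multivariate function, hyperbolic wavelets were studied by Neumann and von Sachs (1997), Neumann (2000)
and Autin, Claeskens and Freyermuth (2015). Minimax $L^2$-rates with explicit logarithmic factors over classes of mixed smoothness
appear in Lin (2000), Neumann (2000), Akakpo (2016) and Suzuki (2019). We claim no novelty for the rates in these cases.

The main difficulty in the general case is that many resolution levels of different shapes are equally hard to estimate.
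Unless $\pi=2$, the loss depends on how the errors at these levels overlap in space. The paper makes three contributions.

\begin{itemize}
\item[i)] We find the exact order of the minimax $L^\pi$-risk for all $1\le p,q,\pi\le\infty$ and all $s_1,\dots,s_d>0$.
The convolution may act in several directions, a case that BPP mention and leave open.

\item[ii)] We construct one estimator that attains this order for all balls and all losses simultaneously. It keeps a wavelet
coefficient when some dyadic box around it contains more coefficients of the same size than noise could produce.
This limits the overlap of the errors at different levels.

\item[iii)] We identify the least favorable functions. Besides the usual dense and sparse ones, they include functions whose levels
share the cube between them, which produce iterated logarithms, and functions whose levels are stacked on thin slabs.
\end{itemize}

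Section~\ref{sec:alg} describes the estimator. Section~\ref{sec:lower} introduces the classes and gives the lower bounds, and
Section~\ref{sec:upper} gives the matching upper bounds. Section~\ref{sec:compare} specializes the results to the setting of BPP.
A discussion follows in Section~\ref{sec:disc}, and the proofs are collected in Section~\ref{sec:proofs}.

\section{Estimation algorithm.}\label{sec:alg}

From now on, points of $U$ are denoted by $x$. In each coordinate we take a periodized Meyer basis or a periodized continuously
differentiable Daubechies basis. Level $0$ consists of the constant function, and level $j\ge1$ of $2^{j-1}$ translates of one wavelet.
The tensor products form an orthonormal basis $\{\Psi_{\bj k}\}$ of $L^2(U)$. Level $\bj=(j_1,\dots,j_d)$ contains
$N_\bj=\prod_i2^{(j_i-1)_+}\asymp2^{|\bj|}$ functions, where $|\bj|=\sum_i|j_i|$.

Partition $U$ into $N_\bj$ dyadic rectangles $R_{\bj k}$ with sides $2^{-(j_i-1)_+}$, one for each wavelet. We call them the {\it cells} of
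level $\bj$. A {\it box} of level $\bj$ is a product of dyadic intervals that is a union of cells, and we identify it with the set of their indices $k$.
For $f=\sum\beta_{\bj k}\Psi_{\bj k}$ and a set $H$ of levels, put
$$
f_\bj=\sum_k\beta_{\bj k}\Psi_{\bj k},\qquad f_H=\sum_{\bj\in H}f_\bj,\qquad
f^\sharp_\bj=N_\bj^{1/2}\sum_k|\beta_{\bj k}|\,\II_{R_{\bj k}} .
$$
We use the following standard facts (see Wojtaszczyk (1997) and DeVore, Konyagin and Temlyakov (1998)):
\begin{align}
&\sum_k|\Psi_{\bj k}|\le CN_\bj^{1/2},\qquad \sum_k|\nabla\Psi_{\bj k}|\le CN_\bj^{3/2},\label{W1}\\
&\|f_\bj\|_u\asymp\|f^\sharp_\bj\|_u\le C\|f\|_u,\qquad 1\le u\le\infty,\label{W2}\\
&\|f\|_u\asymp\Big\|\Big(\sum_\bj(f_\bj^\sharp)^2\Big)^{1/2}\Big\|_u,\qquad 1<u<\infty.\label{LP}
\end{align}
The Littlewood--Paley equivalence \eqref{LP} is needed only for finite wavelet sums.

Our only assumption on the linear operator $\cG$ is that, for a known vector $\nu\in[0,\infty)^d$, positive constants $C_1,C_2$ and all $f\in L^2(U)$,
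\begin{equation}\label{oper}
C_1\sum_{\bj,k}2^{-2\nu\cdot\bj}\beta_{\bj k}^2\le\|\cG f\|_2^2\le C_2\sum_{\bj,k}2^{-2\nu\cdot\bj}\beta_{\bj k}^2 .
\end{equation}
If the Meyer basis is used in $t$, then \eqref{kernel} implies \eqref{oper} with $\nu=(\nu_1,0,\dots,0)$, where $t$ is listed first.
Indeed, level $j$ involves only frequencies with $1+|m|\asymp2^j$, so one can apply Parseval's identity for fixed $\bu$ and then integrate.
The same argument covers convolution in several variables with Fourier coefficients of order $\prod_i(1+|m_i|)^{-\nu_i}$.

By \eqref{oper}, the functions $\omega_{\bj k}=2^{\nu\cdot\bj}\cG\Psi_{\bj k}$ form a Riesz sequence. Let $\omega^*_{\bj k}$ be the dual sequence. As in Donoho (1995), set
\begin{equation}\label{seq}
\tb_{\bj k}=2^{\nu\cdot\bj}\langle y,\omega^*_{\bj k}\rangle=\beta_{\bj k}+\sigma_\bj\xi_{\bj k},\qquad
\sigma_\bj=C_1^{-1/2}\eps2^{\nu\cdot\bj}.
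\end{equation}
The $\xi_{\bj k}$ are centered and jointly Gaussian, and their covariance operator is at most the identity.
In model \eqref{model}, the $\tb_{\bj k}$ are the empirical coefficients used by BPP. Fix a large constant $\kappa$ and put
$$
L=\ln(1/\eps),\qquad L_\bj=L+|\bj|,\qquad \tau_\bj(M,\theta)=4Me^{-\theta^2/8}+\kappa L_\bj\theta^{-2}.
$$

\medskip\noindent{\bf Step 1: thresholding by local counts.}
For each level $\bj$ and each $\theta\in\{1,2,4,\dots\}$, consider the {\it shell}
$\{k:2\theta\sigma_\bj<|\tb_{\bj k}|\le4\theta\sigma_\bj\}$. Go once through the boxes of level $\bj$, in any fixed order.
If the current box has $M$ cells and contains more than $2\tau_\bj(M,\theta)$ members of the shell that are not yet selected, select all of these members.
Let $\cb_{\bj k}=\tb_{\bj k}$ for selected indices and $\cb_{\bj k}=0$ otherwise, and put $\check f=\sum\cb_{\bj k}\Psi_{\bj k}$.
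We shall see that this sum is almost surely finite.

\medskip\noindent{\bf Step 2: correction of large residuals.}
Let $\cH$ be the family of all sets $\{\bj:|\bj|\le5L,\ \bc\cdot\bj\le n\}$ with $\bc\in\mathbb R^d$ and $n\in\mathbb R$.
Half-spaces form a Vapnik--Chervonenkis class, so $\#\cH$ is bounded by a polynomial in $L$. For a finite set $H$ of levels, put
$$
\zeta_H=\sum_{\bj\in H}\sum_k(\tb_{\bj k}-\cb_{\bj k})\Psi_{\bj k},\qquad
V(H)=\Big(\kappa L\sum_{\bj\in H}\sigma_\bj^2N_\bj\Big)^{1/2}.
$$
Call $H\in\cH$ {\it acceptable} if $\|\zeta_{H'\setminus H}\|_\infty\le V(H)+V(H')$ for all $H'\in\cH$. The largest member of $\cH$ is always acceptable.
Let $\widehat H$ minimize $V$ among the acceptable sets. The estimator is
\begin{equation}\label{est}
\widehat f=\check f+\chi,\qquad
\chi(x)=\mathrm{sign}\big(\zeta_{\widehat H}(x)\big)\,\big(|\zeta_{\widehat H}(x)|-V(\widehat H)\big)_+ .
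\end{equation}

Step 1 combines the count-dependent thresholds of Abramovich, Benjamini, Donoho and Johnstone (2006) with the local pooling of
block thresholding (Hall, Kerkyacharian and Picard (1998), Cai (1999)). The choice of $\widehat H$ is a version of Lepski's method
(see Goldenshluger and Lepski (2011)). Step 2 is needed only for the uniform loss, and the soft thresholding in \eqref{est} keeps it from harming the other losses.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on all fixed parameters, but not on $\eps$, $f$ or the radius of the ball.

\section{Smoothness classes and minimax lower bounds.}\label{sec:lower}

\subsection{Smoothness classes}

For $\bs\in(0,\infty)^d$, $1\le p,q\le\infty$ and $A>0$, let
\begin{equation}\label{ball}
\Ball=\Big\{f\in L^2(U):\ \big\|\big(2^{\bs\cdot\bj}\|f^\sharp_\bj\|_p\big)_\bj\big\|_{\ell_q}\le A\Big\}.
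\end{equation}
Since $\|f^\sharp_\bj\|_p=N_\bj^{1/2-1/p}(\sum_k|\beta_{\bj k}|^p)^{1/p}$, these are the balls of BPP, up to equivalence of norms.
For sufficiently regular wavelets they describe the Besov spaces of dominating mixed smoothness.
Fix $w\ge1$ and, for $1\le\pi\le\infty$, define the minimax risk
$$
R_\eps=\inf_{\tilde f}\ \sup_{f\in\Ball}\big(\EE\|\tilde f-f\|_\pi^w\big)^{1/w},
$$
where $\tilde f$ ranges over all estimators.

The rates are expressed through the concave functions
\begin{equation}\label{mu}
\mu_i(t)=(1-t)s_i-t\gamma_i-\Big(\frac{1-t}{p}-\frac1\pi\Big)_+,\qquad \gamma_i=\nu_i+\frac12,\qquad 0\le t\le1,
\end{equation}
and the open interval
$$
\cI=\{t\in(0,1):\ \mu_i(t)>0\ \text{for all } i\}.
$$
This interval is nonempty if $\min_is_i>(1/p-1/\pi)_+$. For $\pi\ge2$ this condition is also necessary, because $\gamma_i\ge1/\pi$.
When $\cI\ne\emptyset$, put $\alpha=\sup\cI\in(0,1)$. We call direction $i$ {\it active} if $\mu_i(\alpha)=0$, and we let $b\ge1$ be the number of active directions. Denote
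$$
p_*=\frac p{1-\alpha},\qquad q_*=\frac q{1-\alpha},\qquad K=L^{b-1},\qquad \ell=1+\ln K .
$$
Thus $\ell\asymp\ln\ln(1/\eps)$ if $b\ge2$, and $\ell=1$ if $b=1$.

For $\pi<\infty$ we speak of the {\it dense}, {\it critical} or {\it sparse} zone according as $\pi<p_*$, $\pi=p_*$ or $\pi>p_*$.
Equivalently, $\pi$ is smaller than, equal to or larger than $p\min_i(1+s_i/\gamma_i)$. Explicitly,
$$
\alpha=\min_i\frac{s_i}{s_i+\gamma_i}\quad\text{(dense, critical)},\qquad
\alpha=\min_{i:\,\gamma_i>1/\pi}\frac{s_i-1/p+1/\pi}{s_i+\gamma_i-1/p}\quad\text{(sparse, or $\pi=\infty$)}.
$$

\subsection{Lower bounds for the risk}

Define $r_\eps=A(\eps/A)^\alpha\Lambda_\eps$, where
\begin{equation}\label{rate}
\Lambda_\eps=\begin{cases}
K^{(1/2-1/q_*)_+}, & \text{dense zone, $p_*>2$ or $q<p$},\\[1mm]
\ell^{\alpha/2}K^{1/p_*-1/q_*}, & \text{dense zone, $p_*<2$ and $q\ge p$},\\[1mm]
\ell^{\alpha/2}(K\ell)^{1/2-1/q_*}, & \text{dense zone, $p_*=2$ and $q\ge p$},\\[1mm]
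\big(L^{\alpha/2}+K^{1/2-1/\min(\pi,q_*)}\big)(KL)^{(1/\pi-1/q_*)_+}, & \text{critical zone},\\[1mm]
L^{\alpha/2}K^{(1/\pi-1/q_*)_+}, & \text{sparse zone},\\[1mm]
L^{\alpha/2}K^{1-\alpha/2-1/q_*}, & \pi=\infty.
\end{cases}
\end{equation}
All asymptotic statements below are uniform over $\eps^{1/2}\le A\le\eps^{-1/2}$. In particular, they hold for each fixed $A$.

\begin{theorem}\label{th:lower}
Let \eqref{oper} hold, and let $\bs\in(0,\infty)^d$, $1\le p,q,\pi\le\infty$ and $w\ge1$.
If $\cI\neq\emptyset$, then $R_\eps\ge c\,r_\eps$ as $\eps\to0$.
If $\cI=\emptyset$, then $R_\eps\ge cA$ for every $\eps>0$.
\end{theorem}

\begin{remark}
{\rm About $K$ levels, of different shapes, are equally hard to estimate. In the first line of \eqref{rate}, the least favorable
function fills all cells of one or all of these levels. In the second line it fills a fraction $1/K$ of the cells of each level, so that the
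levels together just cover the cube. Locating these cells costs the factor $\ell^{\alpha/2}$.
In the critical zone, the term $L^{\alpha/2}$ comes from scattered spikes that are hard to locate. The other term comes from $K$ levels
stacked on a known thin slab.}
\end{remark}

\section{Minimax upper bounds.}\label{sec:upper}

The upper bound rests on three lemmas. The first one controls the noise.
Let $\Omega_\bj$ be the event that, for all $\theta\in\{1,2,4,\dots\}$ and all $M$, every box of level $\bj$ with $M$ cells contains at most
$\tau_\bj(M,\theta)$ indices $k$ with $|\xi_{\bj k}|>\theta$. Put $Z_H=\sum_{\bj\in H}\sum_k\sigma_\bj\xi_{\bj k}\Psi_{\bj k}$, and let
$\Omega_*$ be the event that $\|Z_H\|_\infty\le V(H)$ for all $H=H'\setminus H''$ with $H',H''\in\cH$. Note that $\emptyset\in\cH$.

\begin{lemma}\label{lem:noise}
For $\kappa\ge1$ and $L\ge 1$, and with constants depending only on $d$ and the basis,
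$$
\Pr(\Omega_\bj^c)\le C2^{|\bj|}e^{-\kappa L_\bj/16},\qquad \Pr(\Omega_*^c)\le Ce^{(C-c\kappa)L}.
$$
\end{lemma}

The second lemma shows that the error of Step 1 is as regular as $f$, and that its large coefficients are locally rare.

\begin{lemma}\label{lem:error}
One always has $|\tb_{\bj k}-\cb_{\bj k}|\le C\sigma_\bj L_\bj^{1/2}$. On $\Omega_\bj$, the function $\varphi=f-\check f$ and its coefficients
$\varphi_{\bj k}$ have the following properties at level $\bj$:
\begin{itemize}
\item[(a)] $\|\varphi^\sharp_\bj\|_p\le9\|f^\sharp_\bj\|_p$ for all $1\le p\le\infty$;
\item[(b)] $|\varphi_{\bj k}|\le C\sigma_\bj L_\bj^{1/2}$ for all $k$;
\item[(c)] for $\theta\in\{1,2,4,\dots\}$, every box with $M$ cells contains at most $C\tau_\bj(M,\theta)$ indices $k$ with
$|\varphi_{\bj k}|>3\theta\sigma_\bj$.
\end{itemize}
\end{lemma}

The third lemma is deterministic and is the core of the argument.

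\begin{lemma}\label{lem:det}
Let $\cI\ne\emptyset$, $\pi<\infty$ and $f\in\Ball$. If a function $\varphi\in L^2(U)$ has properties (a)--(c) at every level, then
$\|\varphi\|_\pi\le Cr_\eps$ as $\eps\to0$.
\end{lemma}

\begin{theorem}\label{th:upper}
Let \eqref{oper} hold, and let $\widehat f$ be the estimator \eqref{est} with $\kappa\ge\kappa_0$, where $\kappa_0$ depends only on $d$, $\nu$, $w$ and the basis.
Then, for all $\bs\in(0,\infty)^d$ and $1\le p,q,\pi\le\infty$ with $\cI\ne\emptyset$, as $\eps\to0$,
$$
\sup_{f\in\Ball}\big(\EE\|\widehat f-f\|_\pi^w\big)^{1/w}\le C\,r_\eps .
$$
Consequently, $R_\eps\asymp r_\eps$.
\end{theorem}

\begin{remark}
{\rm The estimator does not involve $\bs$, $p$, $q$, $A$ or $\pi$. Hence adaptation to the ball and to the loss costs only a constant factor.
Moreover, $\widehat f$ is uniformly consistent over a ball whenever some estimator is.}
\end{remark}

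\section{Comparison with earlier rates.}\label{sec:compare}

Return to model \eqref{model}--\eqref{kernel}. Let $s_1$ be the smoothness in the direction of the convolution, and put
$s_0=\min_{i\ge2}s_i$ and $s_1'=s_1-(1/p-1/2)_+$. The exponent of BPP is
$$
D=\min\Big(\frac{2s_0}{2s_0+1},\ \frac{2s_1}{2s_1+2\nu_1+1},\ \frac{2s_1'}{2s_1'+2\nu_1}\Big).
$$
Take $\pi=w=2$ and $\min_is_i>(1/p-1/2)_+$. Then $\alpha=D$. In the dense zone $p_*>2$, and outside it only the first direction is active.
Theorems~\ref{th:lower} and~\ref{th:upper} therefore give the following statement.

\begin{corollary}\label{cor}
If $\min_is_i>(1/p-1/2)_+$, then the minimax mean squared error over $\Ball$ is of exact order
$A^2(\eps^2/A^2)^D[\ln(1/\eps)]^{D_*}$, where
$$
D_*=\begin{cases}
(b-1)\big(1-2(1-D)/q\big)_+, & s_1>(2\nu_1+1)(1/p-1/2),\\
D+(1-p/q)_+, & s_1=(2\nu_1+1)(1/p-1/2),\\
D, & s_1<(2\nu_1+1)(1/p-1/2).
\end{cases}
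$$
In the first line, $b$ is the number of entries of $\big(s_1/(2\nu_1+1),s_2,\dots,s_d\big)$ that equal its smallest entry.
This order is attained by $\widehat f$. If $\min_is_i\le(1/p-1/2)_+$, no estimator is uniformly consistent.
\end{corollary}

The bounds of BPP have $0$ and $D+D_1$ in place of $D_*$, with $D_1\ge b-1$ in the first case and $D_1\ge1$ in the second.
Their upper bound thus exceeds the minimax risk by a factor of at least $L^D$ throughout the dense zone, and their lower bound is too small whenever $D_*>0$.
In the dense zone the rate is entirely free of the dimension if $q\le2(1-D)$. For larger $q$, each additional active direction costs a fixed power of $L$.

Two examples illustrate the effects that appear for other losses. Let $\nu=0$, $d\ge2$, $A=1$ and $s_i=s$ for all $i$. If $p=q=\pi=1$ and $s<1/2$, then
$$
R_\eps\asymp\big(\eps^2\ln\ln(1/\eps)\big)^{s/(2s+1)},
$$
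whereas for $s>1/2$ the iterated logarithm is absent. If $q=\infty$ and $2<\pi=p(2s+1)<\infty$, then
$$
R_\eps\asymp\eps^{2s/(2s+1)}L^{d/\pi}\max\big\{L^{s/(2s+1)},\,L^{(d-1)(1/2-1/\pi)}\big\}.
$$
Which of the two terms dominates depends on the dimension.

\section{Discussion.}\label{sec:disc}

\begin{itemize}
\item[i)] Theorems~\ref{th:lower} and~\ref{th:upper} determine the order of the minimax risk over the whole scale \eqref{ball}.
For $\pi<2$, the interval $\cI$ can be nonempty even when the ball is unbounded in $L^\pi$. Tall narrow spikes then have a large norm, but they are easy to detect.

\item[ii)] Boxes of all shapes and sizes are used for the sake of the critical zone with $\pi>2$. The proof uses only the box $U$ and single cells elsewhere.
A bound that ignores the positions of the errors leads, in the last example, to the product of the two competing terms instead of their maximum.

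\item[iii)] Our constants are not sharp, and they are not uniform near the boundaries between the cases of \eqref{rate}.
We have not treated $p<1$ or $q<1$, the sampled version of \eqref{model}, or the practical calibration of $\kappa$.
\end{itemize}

\section{Proofs.}\label{sec:proofs}

Dividing $y$, $f$ and the estimators by $A$, we may assume that $A=1$. We denote the new noise level $\eps/A$ by $\eps$ again and keep $L$ unchanged, so that
$L/2\le\ln(1/\eps)\le3L/2$. The Lebesgue measure of a set $G$ is $|G|$.

When $\cI\ne\emptyset$, write $\mu(t)=(\mu_i(t))_i$ and $\mu=\mu(\alpha)$, which has nonnegative entries. Put
$$
\lambda_i=s_i+\gamma_i\quad\text{(dense, critical)},\qquad \lambda_i=s_i+\gamma_i-1/p\quad\text{(sparse, or $\pi=\infty$)}.
$$
Outside the critical zone, $\mu(t)=\mu-(t-\alpha)\lambda$ for $t$ near $\alpha$. If $i$ is active, then $\lambda_i>0$, because $\mu_i$ is concave and positive on $\cI$. For such $i$,
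\begin{equation}\label{active}
(1-\alpha)\lambda_i=\gamma_i\quad\text{(dense, critical)},\qquad(1-\alpha)\lambda_i=\gamma_i-1/\pi\quad\text{(sparse, or $\pi=\infty$)}.
\end{equation}
We relabel the coordinates so that the first one is active. Fixing $j_2,\dots,j_d$ and summing over $j_1$ first, we see that
for fixed $c,C_0>0$ and every interval $I$ of length $|I|\ge1$,
\begin{equation}\label{count}
\sum_{|\bj|\le C_0L,\ \lambda\cdot\bj\in I}2^{-c\,\mu\cdot\bj}\le CK|I| .
\end{equation}
For real $n\ge L/2$, let the {\it layer} $\cL(n)$ consist of the levels $\bj$ such that $n-\lambda_1<\lambda\cdot\bj\le n$,
$j_i=0$ for inactive $i$, and $\lambda_ij_i\le n/(2b)$ for active $i\ne1$. Each choice of $j_2,\dots,j_d$ determines exactly one $j_1$.
Hence there are an integer $K_0\asymp K$ and a constant $c_1>0$ such that, for small $\eps$ and all $n\ge L/2$,
\begin{equation}\label{layer}
\#\cL(n)\ge K_0,\qquad j_1\ge c_1L+1\quad\text{for all }\bj\in\cL(n).
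\end{equation}

\subsection{Proof of the lower bounds for the risk.}

By Jensen's inequality we may take $w=1$. We consider only functions $f$ in the span of finitely many wavelets, and write
$\beta_{\bj k}=\bar\sigma_\bj\vartheta_{\bj k}$ with $\bar\sigma_\bj=C_2^{-1/2}\eps2^{\nu\cdot\bj}$.
The experiment then has a sufficient statistic with law $N(\vartheta,\Gamma^{-1})$, where $\Gamma$ is the Gram matrix of the functions $C_2^{-1/2}\omega_{\bj k}$.
Since $\Gamma$ is at most the identity, this statistic can be generated from an observation with law $N(\vartheta,\mathrm{Id})$ by adding independent noise.
It therefore suffices to prove the lower bounds for the latter observation, allowing randomized estimators.

We use hypercube and spike priors of the following form. Take a finite set $\cS$ of levels. For $\bj\in\cS$, take a box $Q_\bj$ and split its cells into groups of $M_\bj$ cells.
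Take $\theta>0$ with
\begin{equation}\label{theta}
\theta^2\le\tfrac12\ln(2M_\bj)\quad\text{for all }\bj\in\cS .
\end{equation}
Independently in each group, choose one index uniformly at random and set its $\vartheta_{\bj k}$ equal to $\pm\theta$, with a random sign.
All other coefficients are zero. Then $f^\sharp_\bj=h_\bj\II_{G_\bj}$ for a random set $G_\bj$, where
$$
h_\bj\asymp\theta\eps2^{\gamma\cdot\bj},\qquad |G_\bj|=\delta_\bj:=|Q_\bj|/M_\bj .
$$

\begin{lemma}\label{lem:prior}
Suppose that this prior is supported in the Besov ball.
\begin{itemize}
\item[(i)] If all $Q_\bj=U$ and $\max h_\bj^2\le C\Sigma^2$, where $\Sigma^2=\sum h_\bj^2\delta_\bj$, then $R_\eps\ge c\Sigma$ for every $\pi\ge1$.
\item[(ii)] If $1<\pi<\infty$, all $Q_\bj=U$ and $\sum1/M_\bj\le1/2$, then $R_\eps^\pi\ge c\sum h_\bj^\pi\delta_\bj$.
\item[(iii)] If $2<\pi<\infty$, all $M_\bj=1$, and $\cS$ is partitioned into sets $\cS_m$ with $Q_\bj=Q^{(m)}$ on $\cS_m$, then
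$R_\eps^\pi\ge c\sum_m|Q^{(m)}|\big(\sum_{\bj\in\cS_m}h_\bj^2\big)^{\pi/2}$.
\item[(iv)] If $\cS=\{\bj\}$, then $R_\eps\ge ch_\bj\delta_\bj^{1/\pi}$ for $1\le\pi\le\infty$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:prior}.}
Let $f'$, with coefficients $\bar\sigma_\bj\vartheta'_{\bj k}$, be drawn from the posterior, independently of $f$ given the data.
Then $\EE\|\tilde f-f\|_\pi=\EE\|\tilde f-f'\|_\pi$ for every estimator $\tilde f$, so $R_\eps\ge\frac12\EE\|f-f'\|_\pi$.
The pairs $(\vartheta,\vartheta')$ are independent across groups.

Within a group of size $M$ there are $2M$ equally likely values. Their likelihood ratios $\varpi_i$ with respect to pure noise satisfy $\EE_0\varpi_i^2=e^{\theta^2}$.
By \eqref{theta}, any rule finds the true value with probability at most
$$
(2M)^{-1}\EE_0\max_i\varpi_i\le\big(e^{\theta^2}/(2M)\big)^{1/2}\le2^{-1/4}.
$$
Let $G'_\bj\subset G_\bj$ be the union of the cells where $\vartheta_{\bj k}\ne0$ and $\vartheta'_{\bj k}\ne\vartheta_{\bj k}$.
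By symmetry within a group, and with $c_0=1-2^{-1/4}$,
\begin{equation}\label{miss}
(f-f')^\sharp_\bj\ge h_\bj\II_{G'_\bj},\qquad \Pr(x\in G'_\bj)\ge c_0/M_\bj\quad(x\in Q_\bj).
\end{equation}

(i) By \eqref{miss}, $\EE\|f-f'\|_2^2\ge c_0\Sigma^2$. By \eqref{LP} and the independence of the levels,
$$
\EE\|f-f'\|_4^4\le16\,\EE\|f\|_4^4\le C\Big(\Sigma^4+\sum h_\bj^4\delta_\bj\Big)\le C\Sigma^4 .
$$
The claim follows from H\"older's inequality $\EE\|f-f'\|_2^2\le(\EE\|f-f'\|_1)^{2/3}(\EE\|f-f'\|_4^4)^{1/3}$.

For the other parts, note that $0\le W\le W_0$ and $\EE W\ge cW_0$, with $W_0$ nonrandom, imply $\EE W^{1/\pi}\ge cW_0^{1/\pi}$.
In (ii) and (iii), let $W_0$ be the sum in the claimed bound, and take respectively
$$
W=\sum_\bj h_\bj^\pi\Big|G'_\bj\setminus\bigcup_{\bj'\ne\bj}G_{\bj'}\Big|,\qquad
W=\sum_m\int\Big(\sum_{\bj\in\cS_m}h_\bj^2\II_{G'_\bj}\Big)^{\pi/2}.
$$
In both cases $W\le W_0$, and $\|f-f'\|_\pi^\pi\ge cW$ by \eqref{LP} and \eqref{miss}.
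The bound $\EE W\ge cW_0$ follows from \eqref{miss}, using independence in (ii) and Jensen's inequality in (iii).
Finally, \eqref{W2} gives $\|f-f'\|_\pi\ge ch_\bj\delta_\bj^{1/\pi}\,|G'_\bj|/\delta_\bj$, which proves (iv).
\qed

We now prove Theorem~\ref{th:lower}. Below, $\theta\asymp\ell^{1/2}$ and $\theta\asymp L^{1/2}$ mean multiples of these quantities that are small enough for \eqref{theta}.

\case{The dense and critical zones.}
Choose a set $\cM$ of integers in $[0,c_1L]$, any two of which differ by at least $p\lambda_1$, and choose $K'\in\{1,K_0\}$.
Put $T=K'\,\#\cM$ and define $n_m$ by
$$
2^{n_m}=c_2\,2^{m/p}\,T^{-1/q}/(\theta\eps),\qquad m\in\cM .
$$
In all cases below $\theta$ and $T$ are at most powers of $L$, so $n_m\ge L/2$. The layers $\cL(n_m)$ are disjoint. Let $\cS_m$ consist of $K'$ levels of $\cL(n_m)$.
On $\cS_m$ we take $\delta_\bj=2^{-m}$, either by {\it scattering} ($Q_\bj=U$, $M_\bj=2^m$) or by {\it stacking} ($Q_\bj=\{x_1<2^{-m}\}$, $M_\bj=1$).
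Both are possible by \eqref{layer}. For $\bj\in\cS_m$,
$$
2^{\bs\cdot\bj}h_\bj\delta_\bj^{1/p}\le C\theta\eps2^{n_m-m/p}=Cc_2T^{-1/q},
$$
so the prior is supported in the ball if $c_2$ is small. By \eqref{active},
$$
h_\bj\asymp(\theta\eps)^\alpha\,2^{m/p_*}\,T^{-1/q_*},\qquad\bj\in\cS_m .
$$
We make five choices, with scattering in the first four.
\begin{enumerate}
\item Take $\cM=\{0\}$ and $\theta=1/2$. Part (i) of Lemma~\ref{lem:prior} gives $R_\eps\ge c\eps^\alpha (K')^{1/2-1/q_*}$.
The better of the two values of $K'$ yields the first line of \eqref{rate}, and also the next two lines if $b=1$.

\item If $b\ge2$ and $p_*<2$, take $K'=K_0$, $\cM=\{\lfloor\log_2K_0\rfloor\}$ and $\theta\asymp\ell^{1/2}$.
Then $\Sigma\asymp h_\bj\asymp(\theta\eps)^\alpha K^{1/p_*-1/q_*}$, and part (i) gives the second line.

\item If $b\ge2$ and $p_*=2$, take $K'=K_0$, $\cM\subset[\frac12\log_2K_0,\log_2K_0]$ with $\#\cM\asymp\ell$, and $\theta\asymp\ell^{1/2}$.
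Since $K'2^{-m}\ge1$, part (i) applies. Here $\Sigma\asymp(\theta\eps)^\alpha T^{1/2-1/q_*}$ with $T\asymp K\ell$, which gives the third line.

\item In the critical zone, take $\cM\subset[c_1L/2,c_1L]$ and $\theta\asymp L^{1/2}$, with either $T=1$ or $T\asymp KL$.
Since $p_*=\pi$, part (ii) gives $R_\eps\ge c(\theta\eps)^\alpha T^{1/\pi-1/q_*}$.
This is the first term in the fourth line, and that term dominates if $\pi\le2$.

\item In the critical zone with $\pi>2$, use stacking with $\theta=1/2$, $K'=K_0$, and either $\#\cM=1$ or $\#\cM\asymp L$. Part (iii) gives
$$
R_\eps\ge c\,\eps^\alpha K^{1/2-1/q_*}L^{(1/\pi-1/q_*)_+}=c\,\eps^\alpha K^{1/2-1/\min(\pi,q_*)}(KL)^{(1/\pi-1/q_*)_+},
$$
which is the second term in the fourth line.
\end{enumerate}

\case{The sparse zone.}
Let $T\in\{1,K_0\}$, $\theta\asymp L^{1/2}$ and $2^n=c_2T^{-1/q}/(\theta\eps)$. Let $\cS$ consist of $T$ levels of $\cL(n)$, with $Q_\bj=U$ and $M_\bj=N_\bj\ge2^{c_1L}$.
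Then $2^{\bs\cdot\bj}h_\bj\delta_\bj^{1/p}\le C\theta\eps2^n=Cc_2T^{-1/q}$, so the prior is supported in the ball.
By \eqref{active}, $h_\bj\delta_\bj^{1/\pi}\asymp(\theta\eps)^\alpha T^{-1/q_*}$. Part (ii) gives the fifth line of \eqref{rate}.

\case{The uniform loss.}
Define $n$ and $\cS$ as in the sparse zone, but with $T=K_0$ and $\theta^2=c_3L/K_0$. We do not need \eqref{theta} here.
By \eqref{W1} and orthonormality,
$$
N_\bj=\int\sum_k\Psi_{\bj k}^2\le CN_\bj^{1/2}\int\max_k|\Psi_{\bj k}| .
$$
Sum these inequalities over $\cS$ with weights $\bar\sigma_\bj N_\bj^{-1/2}$ and pick a point at which the resulting integrand is at least its mean.
This gives indices $k_\bj$ and signs such that $f_0=\theta\sum_{\bj\in\cS}\pm\bar\sigma_\bj\Psi_{\bj k_\bj}$ satisfies
$$
\|f_0\|_\infty\ge c\,\theta\eps\sum_{\bj\in\cS}2^{\gamma\cdot\bj}\asymp(\theta\eps)^\alpha K^{1-1/q_*}\asymp r_\eps .
$$
As before, $f_0$ lies in the ball. Put $M=2^{\lfloor c_1L\rfloor}$. By \eqref{layer}, the $M$ translates of $f_0$ by multiples of $1/M$ in $x_1$ lie in the ball and
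have disjoint sets of nonzero coefficients. The $\chi^2$-divergence of their uniform mixture from the law under $f=0$ is $(e^{c_3L}-1)/M$, which is at most $1$ for small $c_3$.
Every test between these two laws thus has total error at least $1/2$. Applying this to the test $\|\tilde f\|_\infty>\|f_0\|_\infty/2$ gives $R_\eps\ge\|f_0\|_\infty/8$.

\case{The case $\cI=\emptyset$.}
The functions $\mu_i$ are concave and continuous. By the minimax theorem, there is a probability vector $\bc$ with $\bc\cdot\mu(t)\le0$ for all $t\in[0,1]$.
Put $\bar s=\bc\cdot\bs$, $\bar\gamma=\bc\cdot\gamma$ and $\Delta=1/p-1/\pi$. Taking $t=0$ gives $0<\bar s\le\Delta$, and taking $t=1-p/\pi$ then gives $\bar s/\pi\le\Delta\bar\gamma$.

For large $n$, use the single level $\bj$ obtained by rounding $n\bc$ down, with $Q_\bj=U$. Let $M_\bj\le N_\bj$ be a power of two with $M_\bj\asymp2^{n\bar s/\Delta}$, and choose $\theta$ so that $h_\bj=c_2M_\bj^{1/\pi}$.
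The prior is supported in the ball, since $2^{\bs\cdot\bj}h_\bj M_\bj^{-1/p}\le Cc_2$.
Moreover, $\theta\le CM_\bj^{1/\pi}2^{-n\bar\gamma}/\eps\le C/\eps$, so \eqref{theta} holds once $n$ is large enough. Part (iv) gives $R_\eps\ge c$.
\qed

\subsection{Proofs of supplementary lemmas.}

{\bf Proof of Lemma \ref{lem:noise}.}
For any $n$ of the variables $\xi_{\bj k}$, the bound on the covariance gives $\EE\exp(\sum\xi_{\bj k}^2/4)\le2^{n/2}$.
Therefore a box with $M$ cells contains $n$ indices with $|\xi_{\bj k}|>\theta$ with probability at most
$$
\binom Mn\big(\sqrt2\,e^{-\theta^2/4}\big)^n\le\big(4Me^{-\theta^2/4}/n\big)^n .
$$
For $n=\lfloor\tau_\bj(M,\theta)\rfloor+1$, this is at most $e^{-n\theta^2/8}\le e^{-\theta^2/16-\kappa L_\bj/16}$.
Summing over $\theta$ and over the at most $2^dN_\bj$ boxes proves the first bound.

By \eqref{W1}, $Z_H(x)$ has variance at most $CV(H)^2/(\kappa L)$. Hence $\Pr(|Z_H(x)|>V(H)/2)\le2e^{-c\kappa L}$.
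Outside an event of probability $Ce^{(C-\kappa/2)L}$, we have $|\xi_{\bj k}|\le(\kappa L)^{1/2}$ for all $|\bj|\le5L$ and all $k$.
In that case \eqref{W1} gives $|\nabla Z_H|\le e^{CL}V(H)$. A union bound over a grid of $e^{CL}$ points and over the sets $H$ finishes the proof.
\qed

\noindent{\bf Proof of Lemma \ref{lem:error}.}
At the end of Step 1, a box with $M$ cells contains at most $2\tau_\bj(M,\theta)$ unselected members of the shell $\theta$.
Single cells are boxes, and $2\tau_\bj(1,\theta)<1$ if $\theta^2\ge CL_\bj$. This proves the first claim.
For the same reason, $|\xi_{\bj k}|\le CL_\bj^{1/2}$ on $\Omega_\bj$, and (b) follows.

Let $S$ be a set of indices selected together from the shell $\theta$. On $\Omega_\bj$, more than half of them have $|\xi_{\bj k}|\le\theta$, and hence
$|\beta_{\bj k}|>\theta\sigma_\bj$. It follows that
$$
\|(\tb_{\bj k})_{k\in S}\|_{\ell_p}\le4\theta\sigma_\bj(\#S)^{1/p}\le8\|(\beta_{\bj k})_{k\in S}\|_{\ell_p}.
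$$
The sets $S$ are disjoint, so $\|\check f^\sharp_\bj\|_p\le8\|f^\sharp_\bj\|_p$, which gives (a).

If $|\varphi_{\bj k}|>3\theta\sigma_\bj$, then either $|\xi_{\bj k}|>\theta$, or $k$ is unselected and $|\tb_{\bj k}|>2\theta\sigma_\bj$.
The number of such $k$ in a box is at most $\tau_\bj(M,\theta)+2\sum_{i\ge0}\tau_\bj(M,2^i\theta)\le C\tau_\bj(M,\theta)$. This is (c).
\qed

Let $\kappa$ be large. By Lemma~\ref{lem:noise}, almost surely all but finitely many of the events $\Omega_\bj$ occur. On $\Omega_\bj$, an index can be selected only if
$\max_k|\beta_{\bj k}|>\sigma_\bj\ge c\eps$. Since $f\in L^2(U)$, the sum defining $\check f$ is almost surely finite.

The proof of Lemma~\ref{lem:det} needs two inequalities for step functions. The first is a form of an inequality of Temlyakov (1986);
see also Hansen and Vyb\'iral (2009). We include a proof for completeness.

\begin{lemma}\label{lem:tem}
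Let $1\le u<\pi<\infty$, and let $F_\bj\ge0$ be finitely many functions, with $F_\bj$ constant on the cells of level $\bj$.
Put $X_\bj=N_\bj^{1/u-1/\pi}\|F_\bj\|_u$. Then $\|\sum F_\bj\|_\pi\le C\|X\|_{\ell_\pi}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:tem}.}
Take $0<\eta<\min(1/\pi,1/u-1/\pi)$. Let $\|\cdot\|_{i,\pm}$ be the mixed norm obtained by first integrating in $x_i$ with exponent $(1/\pi\pm\eta)^{-1}$
and then in the other variables with exponent $\pi$. All these exponents exceed $u$, so the monotonicity of sequence norms gives
$\|F_\bj\|_{i,\pm}\le C2^{\mp\eta j_i}X_\bj$. Apply H\"older's inequality in a direction $i$ that maximizes $|j_i-j_i'|$. We obtain
$$
\|F_\bj F_{\bj'}\|_{\pi/2}\le C2^{-c|\bj-\bj'|}X_\bj X_{\bj'} .
$$
Let $n\ge\pi$ be an integer, so that $(\sum F_\bj)^\pi\le(\sum F_\bj^{\pi/n})^n$. With the convention $\bj_{n+1}=\bj_1$, H\"older's inequality yields
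$$
\int\Big(\sum F_\bj\Big)^\pi\le\sum_{\bj_1,\dots,\bj_n}\prod_{l=1}^n\|F_{\bj_l}F_{\bj_{l+1}}\|_{\pi/2}^{\pi/(2n)}
\le C\sum_{\bj_1,\dots,\bj_n}\prod_{l=1}^nX_{\bj_l}^{\pi/n}2^{-c|\bj_l-\bj_{l+1}|}.
$$
Bound $\prod_lX_{\bj_l}^{\pi/n}$ by $\sum_lX_{\bj_l}^\pi$ and sum the geometric series.
\qed

The second inequality says that locally sparse sets at different levels cannot overlap much.

\begin{lemma}\label{lem:overlap}
Let $2<\pi<\infty$ and $2\le v\le\pi$. Let $\cJ'$ be a set of levels with $|\bj|\le C_0L$ that differ from each other only in $b$ given coordinates.
For $\bj\in\cJ'$, let $F_\bj=h_\bj\II_{G_\bj}$, where $h_\bj\asymp h2^{\gamma\cdot\bj}$ for some $h>0$ and $G_\bj$ is a union of cells of level $\bj$.
Suppose that, for some $\rho,\Xi>0$,
\begin{equation}\label{local}
|G_\bj\cap B|\le(\rho+\Xi/M)|B|\quad\text{for every box $B$ of level $\bj$ with $M$ cells}.
\end{equation}
Put $X_\bj=\|F_\bj\|_\pi$. Then, for every sufficiently small $\eta>0$, with constants independent of $h$, $\rho$ and $\Xi$,
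$$
\Big\|\Big(\sum F_\bj^2\Big)^{1/2}\Big\|_\pi\le C\,(K\rho^c+\Xi^\eta)^{1/2-1/v}\,\|X\|_{\ell_v}.
$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:overlap}.}
For $v=2$ this is Minkowski's inequality, so let $v>2$. Fix $\bj,\bj'\in\cJ'$, put $\bl=\bj'-\bj$, and let $\bl_+$ be its positive part.
Let $R$ be a cell of level $\bj$, and let $B$ be the smallest box of level $\bj'$ that contains $R$. This box has at least $2^{|\bl_+|-d}$ cells, and
all of them meet $R$ in sets of equal measure. Hence $|G_{\bj'}\cap R|/|R|=|G_{\bj'}\cap B|/|B|$.
Summing over the cells $R\subset G_\bj$ and using \eqref{local}, we get
\begin{equation}\label{pair}
\|\II_{G_\bj}F_{\bj'}\|_\pi\le\min\big(X_{\bj'},\,\rho_{\bj\bj'}X_\bj\big),\qquad
\rho_{\bj\bj'}=C2^{\gamma\cdot\bl}\min\big(1,\rho+\Xi2^{-|\bl_+|}\big)^{1/\pi}.
\end{equation}

Choose a total order $\preceq$ on $\cJ'$ along which $\gamma\cdot\bj$ is nondecreasing. For fixed $a>0$ and $0<\eta\le a/\pi$,
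\begin{equation}\label{Wsum}
\sum_{\bj'\preceq\bj}\rho_{\bj\bj'}^a\le C\sum_{\bj'\preceq\bj}2^{-a|\gamma\cdot\bl|}\big(\rho^{a/\pi}+\Xi^\eta2^{-\eta|\bl_+|}\big)
\le W:=C\big(K\rho^{a/\pi}+\Xi^\eta\big).
\end{equation}
For the first term we summed a geometric series in one of the $b$ coordinates. For the second we used $|\bl|\le C(|\gamma\cdot\bl|+|\bl_+|)$, which holds because all $\gamma_i>0$.

Put $S^2=\sum F_\bj^2$ and $S_\bj^2=\sum_{\bj'\preceq\bj}F_{\bj'}^2$. The mean value theorem gives $S^\pi\le\frac\pi2\sum F_\bj^2S_\bj^{\pi-2}$.
By the inequalities of H\"older and Minkowski,
\begin{equation}\label{Spi}
\int S^\pi\le\frac\pi2\sum_\bj X_\bj^2\,\|\II_{G_\bj}S_\bj\|_\pi^{\pi-2}
\le\frac\pi2\sum_\bj X_\bj^2\Big(\sum_{\bj'\preceq\bj}\|\II_{G_\bj}F_{\bj'}\|_\pi^2\Big)^{\pi/2-1}.
\end{equation}
Let $\iota=(v-2)/(\pi-2)\in(0,1]$. Take a weighted geometric mean of the two bounds in \eqref{pair}, and apply H\"older's inequality and \eqref{Wsum}
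with $a=2\iota/(1-2(1-\iota)/v)$. The inner sum in \eqref{Spi} is then at most
$$
X_\bj^{2\iota}\sum_{\bj'\preceq\bj}X_{\bj'}^{2(1-\iota)}\rho_{\bj\bj'}^{2\iota}\le X_\bj^{2\iota}\,\|X\|_{\ell_v}^{2(1-\iota)}\,W^{1-2(1-\iota)/v}.
$$
Since $2+\iota(\pi-2)=v$ and $(1-\iota)(\pi-2)=\pi-v$, we conclude that $\int S^\pi\le C\|X\|_{\ell_v}^\pi W^{\pi/2-\pi/v}$.
\qed

\subsection{Proof of the upper bounds for the risk.}

{\bf Proof of Lemma \ref{lem:det}.}
The case $\pi=1$ belongs to the dense zone, where a small increase of $\pi$ does not change $r_\eps$. We may therefore assume that $1<\pi<\infty$.
Put $a_\bj=2^{\bs\cdot\bj}\|\varphi^\sharp_\bj\|_p$, so that $\|a\|_{\ell_q}\le9$ by (a). For $t\in(0,1)$, put $p_t=p/(1-t)$.

Suppose that $F$ is constant on the cells of level $\bj$, that $0\le F\le\varphi^\sharp_\bj$, and that $F\le C\theta\eps2^{\gamma\cdot\bj}$.
The inequality $\|F\|_{p_t}\le\|F\|_p^{1-t}\|F\|_\infty^t$ and definition \eqref{mu} give
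\begin{equation}\label{basic}
\|F\|_\pi\le N_\bj^{(1/p_t-1/\pi)_+}\|F\|_{p_t}\le C\Phi_\bj(t),\qquad
\Phi_\bj(t)=a_\bj^{1-t}(\theta\eps)^t2^{-\mu(t)\cdot\bj}.
\end{equation}
By (b), we may apply this with $F=\varphi^\sharp_\bj$, $\theta=L_\bj^{1/2}$ and a fixed $t\in\cI$.
It shows that the levels with $|\bj|>C_0L$ contribute at most $C\eps$ to $\|\varphi\|_\pi$ if $C_0$ is large.
Since $\alpha<1$, property (b) also shows that the levels with $|\bj|<c_4L$ contribute at most $C\eps^\alpha$ if $c_4$ is small.
Let $\cJ$ be the set of the remaining levels.

From now on $\theta$ runs over all integer powers of two, including negative powers. For $\bj\in\cJ$ and each $\theta$, define
$$
h_\bj=3\theta\sigma_\bj N_\bj^{1/2},\qquad G_\bj=\{\varphi^\sharp_\bj>h_\bj\},\qquad F_\bj=h_\bj\II_{G_\bj}.
$$
These functions satisfy \eqref{basic}. They vanish for $\theta>CL^{1/2}$ by (b), and their sum over $\theta$ is at least $\varphi^\sharp_\bj$. By \eqref{LP},
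\begin{equation}\label{slices}
\|\varphi_{\cJ}\|_\pi\le C\sum_{\theta\le CL^{1/2}}\cN_\theta(\cJ),\qquad
\cN_\theta(\cS)=\Big\|\Big(\sum_{\bj\in\cS}F_\bj^2\Big)^{1/2}\Big\|_\pi .
\end{equation}
The set function $\cN_\theta$ is subadditive. Property (c) gives \eqref{local} with
\begin{equation}\label{rhoXi}
\rho=Ce^{-\theta^2/8},\qquad \Xi=CL/\theta^2;
\end{equation}
for $\theta<1$ this bound is trivial. Taking $B=U$ and using $N_\bj\ge c2^{c_4L}$ and $\theta^2\le CL$, we obtain
\begin{equation}\label{meas}
|G_\bj|\le Ce^{-c\theta^2}.
\end{equation}

Outside the critical zone we use the following summation principle. Suppose that, for all $\cS\subset\cJ$ and all $t$ near $\alpha$,
$$
\cN_\theta(\cS)\le C_\theta\,\|(\Phi_\bj(t))_{\bj\in\cS}\|_{\ell_{u(t)}},
$$
where $1/u(t)\in(0,1]$ is an affine function of $t$. Then
\begin{equation}\label{sum}
\cN_\theta(\cJ)\le C\,C_\theta\,(\theta\eps)^\alpha K^{(1/u(\alpha)-1/q_*)_+}.
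\end{equation}
To prove it, put $Y_\bj=\theta\eps2^{\lambda\cdot\bj}$ and $\psi(t)=1/u(t)-(1-t)/q$. For $t$ near $\alpha$,
\begin{equation}\label{PhiY}
\Phi_\bj(t)=(\theta\eps)^\alpha a_\bj^{1-t}\,2^{-\mu\cdot\bj}\,Y_\bj^{t-\alpha}.
\end{equation}
If $\psi(\alpha)\le0$, take $t=\alpha$ and use $\|a\|_{\ell_q}\le9$. Otherwise choose a small $\eta>0$ with $\psi(\alpha\pm\eta)>0$.
Given $Y>0$, use $t=\alpha+\eta$ on $\{\bj:Y_\bj\le Y\}$ and $t=\alpha-\eta$ on $\{\bj:Y_\bj>Y\}$.
H\"older's inequality and \eqref{count}, applied to consecutive intervals of unit length, give
$$
\cN_\theta(\cJ)\le C\,C_\theta\,(\theta\eps)^\alpha\big(Y^\eta K^{\psi(\alpha+\eta)}+Y^{-\eta}K^{\psi(\alpha-\eta)}\big).
$$
Choose $Y$ so that the two terms are equal. Since $\psi$ is affine, both equal $K^{\psi(\alpha)}$, and \eqref{sum} follows.

\case{Case 1: the dense zone.}
Let $\pi\le u<p_*$. For $t$ near $\alpha$, inequalities \eqref{basic} and \eqref{meas} give
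$$
\|F_\bj\|_u\le|G_\bj|^{1/u-1/p_t}\|F_\bj\|_{p_t}\le Ce^{-c\theta^2}\Phi_\bj(t).
$$
Also, $\cN_\theta(\cS)$ is at most the $\ell_{\min(u,2)}$-norm of $(\|F_\bj\|_u)_{\bj\in\cS}$. Hence \eqref{sum} yields
\begin{equation}\label{dense}
\cN_\theta(\cJ)\le Ce^{-c\theta^2}(\theta\eps)^\alpha K^{(1/\min(u,2)-1/q_*)_+}.
\end{equation}
Take $u=\max(\pi,2)$ if $p_*>2$, and $u=\max(\pi,q_*)$ if $q<p$. Summing over $\theta$ gives the first line of \eqref{rate}.
If $b=1$, then \eqref{dense} also gives the next two lines.

It remains to consider $b\ge2$, $p_*\le2$ and $q\ge p$. By \eqref{dense} with $u=\pi$, the terms of \eqref{slices} with $\theta^2>C_3\ell$ contribute
at most $C\eps^\alpha$ if $C_3$ is large. The sum of $\theta^\alpha$ over the remaining $\theta$ is at most $C\ell^{\alpha/2}$.

If $p_*<2$, then $\pi<p_t<2$ for $t$ near $\alpha$, so $\cN_\theta(\cS)\le\|(\|F_\bj\|_{p_t})_{\bj\in\cS}\|_{\ell_{p_t}}$.
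By \eqref{basic}, we may apply \eqref{sum} with $u(t)=p_t$. This gives $\cN_\theta(\cJ)\le C(\theta\eps)^\alpha K^{1/p_*-1/q_*}$ and proves the second line.

If $p_*=2$, fix a small $\eta>0$ and let $\cS=\{\bj\in\cJ:L^{-d/\eta}\le Y_\bj\le L^{d/\eta}\}$.
For $\bj\in\cJ\setminus\cS$, relations \eqref{basic} and \eqref{PhiY} with $t=\alpha\pm\eta$ give $\|F_\bj\|_\pi\le C(\theta\eps)^\alpha L^{-d}$.
Hence $\cN_\theta(\cJ\setminus\cS)\le C(\theta\eps)^\alpha$. On $\cS$ we use $t=\alpha$, H\"older's inequality and \eqref{count} with $|I|\asymp\ell$:
$$
\cN_\theta(\cS)\le\Big(\sum_{\bj\in\cS}\|F_\bj\|_2^2\Big)^{1/2}
\le C(\theta\eps)^\alpha\Big(\sum_{\bj\in\cS}a_\bj^{2(1-\alpha)}4^{-\mu\cdot\bj}\Big)^{1/2}
\le C(\theta\eps)^\alpha(K\ell)^{1/2-1/q_*}.
$$
This proves the third line.

\case{Case 2: the critical zone.}
Split $\cJ$ into classes $\cJ'$ according to the values of the inactive coordinates. Each class has at most $CKL$ elements, and
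$\mu\cdot\bj$ takes a single value $\mu'$ on it. The numbers $2^{-\mu'}$ have a bounded sum over all classes.
With $X_\bj=\|F_\bj\|_\pi$, inequality \eqref{basic} at $t=\alpha$ gives, for every $v\ge1$,
$$
\|(X_\bj)_{\bj\in\cJ'}\|_{\ell_v}\le C2^{-\mu'}(\theta\eps)^\alpha(KL)^{(1/v-1/q_*)_+}.
$$
If $\pi\le2$, then $\cN_\theta(\cJ')\le\|(X_\bj)_{\bj\in\cJ'}\|_{\ell_\pi}$. Summing over the classes and over $\theta\le CL^{1/2}$ gives the fourth line of \eqref{rate}.

If $\pi>2$, take $v=\max(2,\min(\pi,q_*))$, for which $(1/v-1/q_*)_+=(1/\pi-1/q_*)_+$.
Apply Lemma~\ref{lem:overlap} with \eqref{rhoXi} and $\eta<\alpha$. Then \eqref{slices} gives
\begin{align*}
\|\varphi_{\cJ}\|_\pi&\le C\eps^\alpha(KL)^{(1/\pi-1/q_*)_+}\sum_{\theta\le CL^{1/2}}\theta^\alpha
\big(Ke^{-c\theta^2}+(L/\theta^2)^\eta\big)^{1/2-1/v}\\
&\le C\eps^\alpha(KL)^{(1/\pi-1/q_*)_+}\big(K^{1/2-1/v}+L^{\alpha/2}\big),
\end{align*}
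which is again of the order stated in the fourth line.

\case{Case 3: the sparse zone.}
For $t$ near $\alpha$ we have $p_t<\pi$. Lemma~\ref{lem:tem} with $u=p_t$, together with \eqref{basic}, gives
$$
\cN_\theta(\cS)\le\Big\|\sum_{\bj\in\cS}F_\bj\Big\|_\pi\le C\|(\Phi_\bj(t))_{\bj\in\cS}\|_{\ell_\pi}.
$$
Apply \eqref{sum} with $u(t)=\pi$ and sum over $\theta\le CL^{1/2}$. This gives the fifth line.
\qed

\noindent{\bf Proof of Theorem \ref{th:upper}.}
Let $\Omega=\Omega_*\cap\bigcap_\bj\Omega_\bj$ and $\varphi=f-\check f$. Note that
$$
\widehat f-f=\chi-\varphi,\qquad \zeta_H=\varphi_H+Z_H .
$$

\case{The event $\Omega$, $\pi<\infty$.}
Since $\|Z_{\widehat H}\|_\infty\le V(\widehat H)$, definition \eqref{est} shows that $|\chi|\le|\varphi_{\widehat H}|$ pointwise.
By Lemma~\ref{lem:error}, both $\varphi$ and $\varphi_{\widehat H}$ have properties (a)--(c) at every level.
Lemma~\ref{lem:det} gives $\|\widehat f-f\|_\pi\le Cr_\eps$.

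\case{The event $\Omega$, $\pi=\infty$.}
Here all $s_i>1/p$, so all $\lambda_i>1/2$. Moreover, $s_i-1/p=\alpha\lambda_i+\mu_i$ and $\gamma_i=(1-\alpha)\lambda_i-\mu_i$. Put
$$
H_*=\{\bj:\lambda\cdot\bj\le n\},\qquad 2^n=C_4K^{1/2-1/q}/(\eps L^{1/2}).
$$
For small $\eps$ we have $L/2\le n\le5L/2$, and hence $H_*\in\cH$. By \eqref{count} and \eqref{layer},
$$
V(H_*)\asymp\eps L^{1/2}K^{1/2}2^{(1-\alpha)n}.
$$
Property (a) and \eqref{W2} give $\|\varphi_\bj\|_\infty\le Ca_\bj2^{-\alpha\lambda\cdot\bj-\mu\cdot\bj}$, with $a_\bj$ as above.
The levels with $|\bj|>C_0L$ contribute at most $C\eps$ for large $C_0$. H\"older's inequality and \eqref{count} then yield
$$
\sum_{\bj\notin H_*}\|\varphi_\bj\|_\infty\le C2^{-\alpha n}K^{1-1/q}+C\eps\le V(H_*),
$$
provided that $C_4$ is large and $\eps$ is small. With $C_4$ fixed in this way, $V(H_*)\asymp r_\eps$.

On $\Omega_*$ it follows that $H_*$ is acceptable and that $\|\zeta_{H_*}-\varphi\|_\infty\le2V(H_*)$. In particular, $V(\widehat H)\le V(H_*)$.
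Since both sets are acceptable,
$$
\|\zeta_{\widehat H}-\zeta_{H_*}\|_\infty\le\|\zeta_{\widehat H\setminus H_*}\|_\infty+\|\zeta_{H_*\setminus\widehat H}\|_\infty\le4V(H_*).
$$
Finally, $\|\chi-\zeta_{\widehat H}\|_\infty\le V(\widehat H)$. Therefore $\|\widehat f-f\|_\infty\le7V(H_*)\le Cr_\eps$.

\case{The complement of $\Omega$.}
Write $\varphi=\varphi'+\varphi''$ with $\varphi'=\sum_\bj\varphi_\bj\II_{\Omega_\bj}$.
The function $\varphi'$ always has properties (a)--(c), so $\|\varphi'\|_\pi\le C$. This follows from Lemma~\ref{lem:det} if $\pi<\infty$,
and from (a) and $s_i>1/p$ if $\pi=\infty$.

By the first claim of Lemma~\ref{lem:error}, $\|\chi\|_\infty\le\|\zeta_{\widehat H}\|_\infty\le Ce^{C'L}$, where $C'$ depends only on $d$ and $\nu$.
The same claim gives $|\varphi_{\bj k}|\le\sigma_\bj(|\xi_{\bj k}|+CL_\bj^{1/2})$. Hence, by \eqref{W2} and the inequalities of Minkowski and Cauchy--Schwarz,
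$$
\big(\EE\|\widehat f-f\|_\pi^w\II_{\Omega^c}\big)^{1/w}\le Ce^{C'L}\Pr(\Omega^c)^{1/w}
+C\eps\sum_\bj2^{\gamma\cdot\bj}L_\bj^{1/2}\Pr(\Omega_\bj^c)^{1/(2w)}.
$$
By Lemma~\ref{lem:noise}, the right side is at most $C\eps\le Cr_\eps$ as soon as $\kappa$ exceeds a constant that depends only on $d$, $\nu$, $w$ and the basis.
\qed

\begin{thebibliography}{99}
\small
\bibitem{ABDJ} Abramovich, F., Benjamini, Y., Donoho, D.L. and Johnstone, I.M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. {\it Ann. Statist.} {\bf 34}, 584--653.
\bibitem{Ak} Akakpo, N. (2016). Multivariate intensity estimation via hyperbolic wavelet selection. arXiv:1611.07237.
\bibitem{ACF} Autin, F., Claeskens, G. and Freyermuth, J.-M. (2015). Asymptotic performance of projection estimators in standard and hyperbolic wavelet bases. {\it Electron. J. Stat.} {\bf 9}, 1852--1883.
\bibitem{B} Benhaddou, R. (2017). On minimax convergence rates under $L^p$-risk for the anisotropic functional deconvolution model. {\it Statist. Probab. Lett.} {\bf 130}, 120--125.
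\bibitem{BL} Benhaddou, R. and Liu, Q. (2018). Anisotropic functional deconvolution with long-memory noise: the case of a multi-parameter fractional Wiener sheet. arXiv:1812.07479.
\bibitem{BPP} Benhaddou, R., Pensky, M. and Picard, D. (2013). Anisotropic de-noising in functional deconvolution model with dimension-free convergence rates. {\it Electron. J. Stat.} {\bf 7}, 1686--1715. arXiv:1211.7114.
\bibitem{Cai} Cai, T.T. (1999). Adaptive wavelet estimation: a block thresholding and oracle inequality approach. {\it Ann. Statist.} {\bf 27}, 898--924.
\bibitem{DKT} DeVore, R.A., Konyagin, S.V. and Temlyakov, V.N. (1998). Hyperbolic wavelet approximation. {\it Constr. Approx.} {\bf 14}, 1--26.
\bibitem{Do} Donoho, D.L. (1995). Nonlinear solution of linear inverse problems by wavelet--vaguelette decomposition. {\it Appl. Comput. Harmon. Anal.} {\bf 2}, 101--126.
\bibitem{DJKP} Donoho, D.L., Johnstone, I.M., Kerkyacharian, G. and Picard, D. (1996). Density estimation by wavelet thresholding. {\it Ann. Statist.} {\bf 24}, 508--539.
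\bibitem{GL} Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. {\it Ann. Statist.} {\bf 39}, 1608--1632.
\bibitem{HKP} Hall, P., Kerkyacharian, G. and Picard, D. (1998). Block threshold rules for curve estimation using kernel and wavelet methods. {\it Ann. Statist.} {\bf 26}, 922--942.
\bibitem{HV} Hansen, M. and Vyb\'iral, J. (2009). The Jawerth--Franke embedding of spaces with dominating mixed smoothness. {\it Georgian Math. J.} {\bf 16}, 667--682.
\bibitem{JP} Johnstone, I.M. and Paul, D. (2014). Adaptation in some linear inverse problems. {\it Stat} {\bf 3}, 187--199. arXiv:1310.7149.
\bibitem{LMR} Lacour, C., Massart, P. and Rivoirard, V. (2025). Is model selection possible for the $\ell_p$-loss? PCO estimation for regression models. Preprint.
\bibitem{Lin} Lin, Y. (2000). Tensor product space ANOVA models. {\it Ann. Statist.} {\bf 28}, 734--755.
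\bibitem{N} Neumann, M.H. (2000). Multivariate wavelet thresholding in anisotropic function spaces. {\it Statist. Sinica} {\bf 10}, 399--431.
\bibitem{NS} Neumann, M.H. and von Sachs, R. (1997). Wavelet thresholding in anisotropic function classes and application to adaptive estimation of evolutionary spectra. {\it Ann. Statist.} {\bf 25}, 38--76.
\bibitem{PS} Pensky, M. and Sapatinas, T. (2009). Functional deconvolution in a periodic setting: uniform case. {\it Ann. Statist.} {\bf 37}, 73--104.
\bibitem{SH} Schmidt-Hieber, J. (2015). On an estimator achieving the adaptive rate in nonparametric regression under $L^p$-loss for all $1\le p\le\infty$. arXiv:1303.3118v2.
\bibitem{Su} Suzuki, T. (2019). Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality. {\it ICLR 2019}. arXiv:1810.08033.
\bibitem{T} Temlyakov, V.N. (1986). Approximation of functions with bounded mixed derivative. {\it Trudy Mat. Inst. Steklov.} {\bf 178}.
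\bibitem{Wi} Wishart, J.R. (2019). Smooth hyperbolic wavelet deconvolution with anisotropic structure. {\it Electron. J. Stat.} {\bf 13}, 1694--1716.
\bibitem{Wo} Wojtaszczyk, P. (1997). {\it A Mathematical Introduction to Wavelets.} Cambridge University Press.
\end{thebibliography}

\end{document}
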